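\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{deff}[thm]{\sc Definition}
\newtheorem{remark}[thm]{\sc Remark}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\ser#1{\langle\kern-.2em\langle #1^*\rangle\kern-.2em\rangle}
\def\rat{{\rm rat}}
\def\supp{{\rm supp}}
\def\e{\mathsf{e}}
\def\sq{\sqsubseteq}
\def\pf{\noindent{\sl Proof.} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Free Iteration Semirings and Their Word Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and \'Esik proved that the rational series over $\N_\infty$ form the free iteration semirings satisfying three further identities, and the free inductive $^*$-semirings satisfying one further inequation. We remove these side conditions. The free iteration semiring consists of regular languages with visible and silent letters, taken up to finite-state bijections that respect the visible letters. The free inductive $^*$-semiring is described by means of rational series over $\N$. In both classes the identities in one variable are decidable, while those in two variables form an r.e.-complete set. Finally, a subset of the three identities defines a variety with a decidable equational theory if and only if it contains the second and the third.
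\end{abstract}

\section{Introduction}

Iteration semirings originate in the search for the equational laws of regular languages. Their axioms are the semiring laws, two identities for the star of a sum and of a product, and one identity for each finite group \cite{Conway,BEbook}. Krob \cite{Krob} proved that adding $1^*=1$ yields all identities of regular languages. One may also use a least pre-fixed point rule in place of the group identities, as in \cite{Krob,Kozen}. Without idempotence, this leads to the inductive $^*$-semirings of \cite{EKind}.

Bloom and \'Esik \cite{BE} treated the non-idempotent case. They showed that $\N^\rat\ser\Sigma$ is the free partial iteration semiring, in which only proper series have a star. For a total star they needed more axioms. Throughout, write $e=1^*$. Their theorem states that $\N_\infty^\rat\ser\Sigma$ is free among the iteration semirings satisfying
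\[
{\rm (I1)}\ \ ee=e,\qquad {\rm (I2)}\ \ ea=ae,\qquad {\rm (I3)}\ \ e(ea)^*=ea^*.
\]
They deduced that it is free among the inductive $^*$-semirings satisfying $ae\le ea$.

These results were extended to other coefficient semirings by \'Esik and Kuich \cite{EK1,EK2}, and to hemirings in \cite{DEK}. In those extensions star is partial or the scalars are central, and the free algebras are again algebras of rational series. The structure of the free iteration semirings themselves is the subject of \'Esik and Hajgat\'o \cite{EH}. We have not had access to the text of that paper, and we claim no priority for elementary structural facts, such as the splitting of an element into a series and a member of the ideal generated by $e$.

Here we assume none of the additional axioms, and prove the following.
\begin{enumerate}
\item An identity holds in all iteration semirings iff there is a finite-state bijection between the parses of its two sides that is synchronized on the variables. This gives a concrete free iteration semiring (Theorem~\ref{free}).
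\item The free inductive $^*$-semiring has an explicit description by rational series over $\N$ (Theorem~\ref{freeind}).
\item The word problem of either free algebra is undecidable for two generators (Corollary~\ref{re}) and decidable for one (Theorem~\ref{one}).
\item Of the eight varieties defined by subsets of (I1)--(I3), exactly the two defined with both (I2) and (I3) have a decidable equational theory (Theorem~\ref{three}).
\end{enumerate}
By the third result, neither free algebra on two generators embeds in an algebra with computable operations and decidable equality. In particular, no description as effective as that of \cite{BE} is possible.

Several ideas come from earlier work. The theorem of \cite{BE} on partial iteration semirings is our starting point, and the device of passing to a quotient where Krob's theorem applies is adapted from the same paper. Rational bijections between regular languages were classified by Maurer and Nivat \cite{MN}, and they were connected with the equivalence of $\N$-automata by B\'eal, Lombardy and Sakarovitch \cite{BLS}. Our undecidability proof is related to those for boundedness of matrix products \cite{BT} and for the big-O problem of weighted automata \cite{CKMP}. Those results do not suffice here, since in the bounded case we need an equational proof, and not only a bound.

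Section~\ref{s2} collects background. Section~\ref{s3} constructs the free iteration semiring, and Section~\ref{s4} studies one of its quotients. Inductive $^*$-semirings are treated in Section~\ref{s5}. Section~\ref{s6} contains the undecidability proof, Section~\ref{s7} the classification of the eight varieties, and Section~\ref{s8} the algorithms for one variable.

\section{Iteration semirings and power series}\label{s2}

All alphabets are finite, and morphisms are written on the right. In any semiring, $x\sq y$ means that $x+u=y$ for some $u$. An element $x$ is called \emph{idempotent} if $x+x=x$. Note that $x\sq y$ implies $x+y=y$ when $x$ is idempotent.

A \emph{Conway semiring} is a semiring with a total star satisfying $(a+b)^*=a^*(ba^*)^*$ and $(ab)^*=1+a(ba)^*b$. Its square matrices form Conway semirings under the usual block formula for star. We write $a^+=aa^*$, and freely use
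\begin{equation}\label{sum}
(a+b)^*=(a^*b)^*a^*=a^*+a^*b(a+b)^*=a^*+(a+b)^*ba^*
\end{equation}
for elements and for matrices. In particular, star preserves $\sq$. An \emph{iteration semiring} is a Conway semiring in which, for every finite group $G$ and all elements $a_g$, the first row of the matrix $(a_{g^{-1}h})^*_{g,h\in G}$ sums to $(\sum_g a_g)^*$.

We need two facts from \cite{BEbook}. First, if $S$ is an iteration semiring then so is $S\ser X$. Second, the initial iteration semiring is the chain
\[ 0,1,2,\ldots,e,e^2,\ldots,e^*. \]
In it, the sum of two elements that are not both integers is the larger one, $xe^*=e^*x=e^*$ for $x\ne0$, and $x^*=e^*$ for $x\geq2$. Identifying all its infinite elements gives $\N_\infty$.

Put $R_X=\N^\rat\ser X$. We write $r(w)$ for a coefficient, $\le$ for the coefficientwise order, $\odot$ for the coefficientwise product, and $\chi_L$ for the characteristic series of $L$. A series is \emph{proper} if $r(\epsilon)=0$. Between members of $R_X$, the relation $r\sq s$ means that $s-r\in R_X$, which is stronger than $r\le s$. The following facts are standard \cite{BR}. The members of $R_X$ are the behaviors of $\N$-automata, and their equality is decidable. They are closed under $\odot$ and under quotients by words. Their supports are regular, $\chi_L\in R_X$ for regular $L$, and $\chi_{\supp(r)}\sq r$.

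\begin{thm}[Bloom and \'Esik \cite{BE}]\label{BE}
Every map from $X$ to an iteration semiring $S$ extends uniquely to a semiring morphism $R_X\to S$ that preserves the star of proper series.
\end{thm}

We call the image of $r$ its \emph{value}, and often denote it by $r$ as well.

\begin{thm}[Krob \cite{Krob}]\label{Krob}
Two terms denoting the same language are equal in every iteration semiring with $1^*=1$.
\end{thm}

Let $|t|$ be the series in $\N_\infty\ser X$ denoted by a term $t$ over $X$.

\begin{lem}\label{fin}
If all coefficients of $|t|$ are finite, then $|t|\in R_X$, and $t$ and $|t|$ have the same value under every assignment in an iteration semiring.
\end{lem}
\pf We use induction on $t$. If $t=t_1+t_2$, both $|t_i|$ have finite coefficients. If $t=t_1t_2$, either the same is true or some $|t_i|$ is $0$. In the latter case $t_i$, and hence $t$, has value $0$. If $t=t_1^*$, then $|t_1|$ is proper and has finite coefficients. In each case Theorem~\ref{BE} completes the step. \eop

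The two sides of each defining identity of iteration semirings denote the same series with coefficients $0$ and $1$. So do their mirror images. Hence the opposite $S^{\rm op}$ of an iteration semiring is an iteration semiring.

The next lemma amounts to the description of the free idempotent iteration hemirings in \cite{DEK}. We include a short proof.

\begin{lem}\label{idem}
Suppose that every letter of $X$ is assigned an idempotent element of an iteration semiring. Then the value of a proper $r\in R_X$ is idempotent and depends only on $\supp(r)$.
\end{lem}
\pf Idempotence follows from $r=\sum_{x\in X} x(x^{-1}r)$. Choose an automaton for $r$ with one initial state, of weight $1$, and with final weights $0$ and $1$. Add a non-final sink so that every state has exactly $k\geq1$ outgoing edges for each letter. The paths to non-final states then show that $w\mapsto k^{|w|}-r(w)$ is in $R_X$. With $\chi=\chi_{\supp(r)}$ and $\chi'(w)=k^{|w|}\chi(w)$ we get $\chi\sq r\sq\chi'$. Now $\chi'$ arises from $\chi$ by the substitution $x\mapsto kx$, so it has the same value as $\chi$. Idempotent elements that are $\sq$ each other are equal. \eop

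\begin{lem}\label{nf}
From a term $t$ over $\Sigma$ one can compute a row $\alpha$, a column $\beta$ and a matrix $N$ over $\N$, and a matrix $A$ of $\N$-linear combinations of letters, such that $t=\alpha(A+eN)^*\beta$ holds in all iteration semirings.
\end{lem}
\pf Let $\e$ be a new letter. The values of the series in $R_{\Sigma\cup\{\e\}}$ at $\e=e$ are effectively closed under sum and product. They are closed under star as well: $(k+r)^*=(k^*r)^*k^*$ for $k\in\N$ and proper $r$, and $k^*$ is the value of $1$, $\e$ or $\e^*$. Take an automaton for the series obtained from $t$. \eop

\section{Free iteration semirings}\label{s3}

Fix $\Sigma$ and write $R=R_\Sigma$.

\begin{deff}
A \emph{labelled alphabet} is an alphabet $X$ with a map $\ell:X\to\Sigma\cup\{\epsilon\}$, which we extend to words. Letters with label $\epsilon$ are \emph{silent}, and the others are \emph{visible}. A \emph{labelled language} is a regular language over a labelled alphabet. A \emph{projection} is a label-preserving morphism $Y^*\to X^*$ that maps each letter to a letter or to $\epsilon$. It \emph{contracts} $K$ onto $L$ if it maps $K$ bijectively onto $L$. We write $L\approx L'$ if some labelled language contracts onto both $L$ and $L'$.
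\end{deff}

Thus $L\approx L'$ says that an unambiguous finite transducer computes a bijection $L\to L'$, reading each visible letter in the same step in which it writes a letter with the same label.

\begin{lem}
The relation $\approx$ is an equivalence.
\end{lem}
\pf Contractions compose. So it suffices to show that if $\phi$ and $\phi'$ contract $K$ and $K'$ onto the same $L$, then $K\approx K'$. Take as letters the pairs $(y,y')$ with $y\phi=y'\phi'\neq\epsilon$, the pairs $(y,\epsilon)$ with $y\phi=\epsilon$, and the pairs $(\epsilon,y')$ with $y'\phi'=\epsilon$. Give each pair the common label of its components. Let $P$ consist of the words whose two components lie in $K$ and $K'$, and which have no factor $(\epsilon,y')(y,\epsilon)$. Then $P$ is regular. It contains exactly one word for each $(u,u')\in K\times K'$ with $u\phi=u'\phi'$, and no other words. Hence $P$ contracts onto $K$ and onto $K'$. \eop

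Let $F_\Sigma$ be the set of classes $[L]$. For $L,L'$ over disjoint alphabets and new silent letters $c,c'$, define
\[
[L]+[L']=[cL\cup c'L'],\qquad [L][L']=[LL'],\qquad [L]^*=[(cL)^*],
\]
and put $0=[\emptyset]$ and $1=[\{\epsilon\}]$. Contractions onto the arguments combine to a contraction onto the result, so the operations are well defined. We identify $a\in\Sigma$ with the class of $\{a\}$, where $a\ell=a$.

\begin{lem}\label{unamb}
Let $K_1,\ldots,K_n$ be labelled languages over one alphabet $X$. If the value of a term $t$ in $\N_\infty\ser X$ at $\chi_{K_1},\ldots,\chi_{K_n}$ is a characteristic series $\chi_L$, then its value in $F_\Sigma$ at $[K_1],\ldots,[K_n]$ is $[L]$.
\end{lem}
\pf For languages over one alphabet, consider the projection that erases the new letters and identifies the copies of the alphabet. It shows that $[L]+[L']=[L\cup L']$ for a disjoint union, that $[L][L']=[LL']$ for an unambiguous product, and that $[L]^*=[L^*]$ when $L$ is a code. Now use induction on $t$. If $t$ is a product with a factor of value $0$, that factor has value $[\emptyset]$ in $F_\Sigma$, and so does $t$. In all other cases the immediate subterms have characteristic series as values, and the outermost operation is unambiguous. \eop

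\begin{thm}\label{free}
$F_\Sigma$ is the free iteration semiring on $\Sigma$.
\end{thm}
\pf Any elements $[L_1],\ldots,[L_n]$ are represented by the languages $K_i=c_iL_i$, where the $c_i$ are distinct new silent letters. The $K_i$ are disjoint and their union is a code. So the two sides of a defining identity of iteration semirings, evaluated at the $\chi_{K_i}$, give one and the same characteristic series. By Lemma~\ref{unamb}, $F_\Sigma$ is an iteration semiring.

Given $L\subseteq X^*$, choose a term $t$ with $|t|=\chi_L$. By Lemma~\ref{unamb}, $[L]$ is the value of $t$ at the classes $[\{x\}]$, which lie in $\Sigma\cup\{1\}$. Thus $\Sigma$ generates $F_\Sigma$.

Let $h$ map $\Sigma$ to an iteration semiring $S$, and put $\epsilon h=1$. Define $[L]h^\sharp$ as the value of $\chi_L$ under the assignment $x\mapsto x\ell h$. To see that this is well defined, let $\phi$ contract $K$ onto $L$, and let $|t|=\chi_K$. Form $t\phi$ by substitution, replacing each erased letter by $1$. Since $\phi$ preserves labels, $t$ and $t\phi$ have the same value in $S$. Moreover,
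\[ |t\phi|(w)=\sum_{u\phi=w}|t|(u)=\chi_L(w). \]
By Lemma~\ref{fin}, $\chi_K$ and $\chi_L$ have the same value.

Finally, the languages defining the three operations have the characteristic series $c\chi_L+c'\chi_{L'}$, $\chi_L\chi_{L'}$ and $(c\chi_L)^*$, and $c\chi_L$ is proper. By Theorem~\ref{BE}, $h^\sharp$ is a morphism. It clearly extends $h$. \eop

Evaluating a term $t$ by the above operations on labelled languages gives a language $P(t)$, whose words encode the parses of $t$.

\begin{cor}
An identity $s=t$ holds in all iteration semirings iff $P(s)\approx P(t)$.
\end{cor}

For example, if $\tau$ is silent then $e=[\tau^*]$, and splitting $\tau^*$ by parity gives $e=e+e$. For $\Sigma=\emptyset$, the elements $n$, $e^k$ and $e^*$ correspond to the finite, polynomial and exponential classes of Maurer and Nivat \cite{MN}.

We record two consequences. First, $F_\Sigma$ has \emph{refinement}: if $\sum_i x_i=\sum_j y_j$, there are $u_{ij}$ with $x_i=\sum_ju_{ij}$ and $y_j=\sum_iu_{ij}$. Indeed, take a language contracting onto both sums, and partition it according to the two summands in which a word lands.

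Second, the \emph{counting series} of $L$, whose coefficient at $w$ is the number of words of $L$ with label $w$, is the image of $[L]$ in $\N_\infty\ser\Sigma$. When its coefficients are finite, it lies in $R$ and has value $[L]$, by Lemma~\ref{fin}. We therefore identify $R$ with the set of elements of $F_\Sigma$ whose counting series has finite coefficients. Every summand of such an element is again in $R$.

\section{Orders of growth}\label{s4}

For a labelled language $L$ and $z\in\N$, let $L_z\in R$ be the counting series of the set of words of $L$ with at most $z$ consecutive silent letters. Thus $L_z\sq[L]$.

\begin{lem}\label{dist}
If $\phi$ contracts $K$ onto $L$, there is a $k$ such that $|u|\le k(|u\phi|+1)$ for all $u\in K$, and $K_z\le L_z\le K_{k(z+1)}$ for all $z$.
\end{lem}
\pf Let $k$ be the number of states of a deterministic automaton for $K$. No word of $K$ has $k$ consecutive erased letters, since pumping would give two words with the same image. Visible letters are never erased. Both claims follow. \eop

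Consequently, the set
\[ \langle x\rangle=\{r\in\N\ser\Sigma: r\le L_z\hbox{ for some }z\} \]
depends only on $x=[L]$. If $g\in R$, the silent factors in a representative of $g$ have bounded length, by pumping. So $\langle g\rangle=\{r:r\le g\}$.

\begin{prop}\label{Q}
The relation $\langle x\rangle=\langle y\rangle$ is a congruence of $F_\Sigma$. The quotient $Q_\Sigma$ satisfies {\rm (I1)} and {\rm (I2)}. If $f,g\in R$ and $e(f+g)=eg$ in $Q_\Sigma$, then $f\le Cg$ for some $C\in\N$.
\end{prop}
\pf We have
\[
(cL\cup c'L')_z\le L_z+L'_z\le(cL\cup c'L')_{z+1},\qquad (LL')_z\le L_zL'_z\le(LL')_{2z}.
\]
This deals with sum and product. For a series $r$ with constant term $r_0$ and proper part $r_+$, put $\Theta_z(r)=k(r_+k)^*$, where $k=1+r_0+\cdots+r_0^z$. This is monotone in $z$ and in $r$. The series $\Theta_z(L_z)$ counts the sequences of words counted by $L_z$ in which at most $z$ consecutive members are entirely silent. Hence
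\[ ((cL)^*)_z\le\Theta_z(L_z)\le((cL)^*)_{(z+1)(z+2)}, \]
so $\langle x\rangle$ determines $\langle x^*\rangle$.

Since $(\tau^*)_z=z+1$, both $\langle e[L]\rangle$ and $\langle[L]e\rangle$ consist of the series bounded by some $CL_z$. The remaining claims follow. \eop

\section{Free inductive $^*$-semirings}\label{s5}

An \emph{inductive $^*$-semiring} is a partially ordered semiring with a star such that $aa^*+1\le a^*$, and such that $ax+b\le x$ implies $a^*b\le x$. Sum and product are monotone, and morphisms preserve the order. Such a semiring is an iteration semiring with least element $0$ \cite{EKind}, so $x\sq y$ implies $x\le y$.

\begin{lem}\label{indsupp}
Inductive $^*$-semirings satisfy $ee=e$ and $ea\le ae$. If the language of a term $s$ is included in that of $t$, they satisfy $se\le te$.
\end{lem}
\pf Apply the induction rule to $1\cdot e+e=e$ and to $1\cdot ae+a=ae$. Together with $1\le e$, this gives $ee=e$, $ea\le ae$ and $eae=ae$.

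Define $a\sim b$ by $ae=be$. If $a\sim b$, then $ace=aece=bece=bce$ for every $c$, so $\sim$ is a semiring congruence. Also $a(b^*e)+e=b(b^*e)+e=b^*e$, whence $a^*e\le b^*e$. By symmetry, $\sim$ respects star. The quotient satisfies $1^*=1$, so Theorem~\ref{Krob} gives $se\le(s+t)e=te$. \eop

\begin{deff}
A \emph{tail} is a finite formal sum $m=\sum_iL_i\e g_i$, where each $L_i\subseteq\Sigma^*$ is regular and $g_i\in R$. For $u\in\Sigma^*$, let
\[
J_u(m)=\Bigl\{h\in R:\ h\sq\sum_ir_ig_i\hbox{ for some }r_i\in R\hbox{ with }u\,\supp(r_i)\subseteq L_i\Bigr\}.
\]
Write $m\preceq m'$ if $J_u(m)\subseteq J_u(m')$ for all $u$. For formal sums $f+m$ of a series $f\in R$ and a tail $m$, write $f+m\preceq f'+m'$ if $m\preceq m'$ and $f\sq f'+h$ for some $h\in J_\epsilon(m')$.
\end{deff}

Each $J_u(m)$ is closed under sums and is downward closed for $\sq$. So $\preceq$ is a preorder. Let $G_\Sigma$ be the associated partially ordered set.

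\begin{lem}\label{crit}
With $m$ as above, $m\preceq m'$ iff $g_i\in J_u(m')$ for all $i$ and all $u\in L_i$.
\end{lem}
\pf Necessity is clear. For sufficiency it is enough to show that $rg\in J_u(m')$ whenever $g\in J_{uv}(m')$ for all $v\in\supp(r)$. Let $m'=\sum_jL'_j\e g'_j$. Call two words \emph{similar} if each $L_j'$ has the same left quotient by both. There are finitely many similarity classes, and they are regular. Splitting $r$ into a sum, we may assume that all the words $uv$ are similar. Then a single relation $g\sq\sum_jr_jg'_j$ witnesses all the memberships $g\in J_{uv}(m')$, and $rg\sq\sum_j(rr_j)g_j'$ witnesses $rg\in J_u(m')$. \eop

In particular, the sum of two tails is their least upper bound. For $x=f+m$, put
\[
\sigma(x)=\supp(f)\cup\bigcup_iL_i\supp(g_i),\quad Lm=\sum_i(LL_i)\e g_i,\quad mk=\sum_iL_i\e(g_ik),
\]
where $L$ is regular and $k\in R$. Sums are formed componentwise. For $y=k+n$ and $L=\sigma(x)^*$, define
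\[
xy=fk+\bigl(mk+\sigma(x)n\bigr),\qquad
x^*=\begin{cases} f^*+Lmf^*&\hbox{if $f$ is proper,}\\ 0+L\e1&\hbox{otherwise.}\end{cases}
\]

\begin{prop}
These operations make $G_\Sigma$ an inductive $^*$-semiring.
\end{prop}
\pf The map $\sigma$ preserves the operations, and it is monotone because $h\in J_u(m)$ implies $u\,\supp(h)\subseteq\sigma(m)$. By Lemma~\ref{crit}, the tails $Lm$ and $mk$ are monotone in each argument, and are additive in each argument up to equivalence. The semiring laws follow.

If $h\in J_\epsilon(m)$, then multiplying a witness $h\sq\sum r_ig_i$ on either side gives, for every $k\in R$ and every tail $n$,
\begin{equation}\label{mult}
hk\in J_\epsilon(mk),\qquad kh\in J_\epsilon(\supp(k)\,m),\qquad nh\preceq\sigma(n)m.
\end{equation}
Suppose $x=f+m\preceq x'=f'+m'$, with $f\sq f'+h$ and $h\in J_\epsilon(m')$, and let $y=k+n$. The first relation in (\ref{mult}) gives $xy\preceq x'y$. The other two give $yx\preceq yx'$, because $kf\sq kf'+kh$ and $nf\preceq nf'+\sigma(n)m'$. Thus product is monotone, and sum clearly is.

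Let $L=\sigma(x)^*$. If $f$ is proper, then $xx^*+1=f^*+mf^*+\sigma(x)Lmf^*\preceq x^*$. Otherwise $xx^*+1$ is equivalent to $1+\sigma(x)L\e1\preceq x^*$.

For the induction rule, let $y=k+n$ and $w=l+p$ satisfy $xy+w\preceq y$. This means that
\[ mk\preceq n,\qquad \sigma(x)n\preceq n,\qquad p\preceq n,\qquad fk+l+d=k+h \]
for some $d\in R$ and $h\in J_\epsilon(n)$. Then $\sigma(x)^jn\preceq n$ for all $j$, so $Ln\preceq n$ by Lemma~\ref{crit}. Hence also $Lp\preceq n$.

Suppose that $f$ is proper. Multiply the last equation by $f^*$ on the left and cancel $f^+k$. This gives $f^*l\sq k+h'$, where $h'=f^*h\in J_\epsilon(n)$ by (\ref{mult}). Therefore $mf^*l\preceq mk+\sigma(m)n\preceq n$, and
\[ x^*w=f^*l+Lmf^*l+Lp\preceq y. \]
If $f$ is not proper, then $f=1+f_1$ with $f_1\in R$, and cancelling $k$ gives $l\sq h$. Thus $\{\epsilon\}\e l\preceq n$, and $x^*w=L\e l+Lp\preceq y$.

Finally, $x\preceq x'$ implies $xx'^*+1\preceq x'^*$, and hence $x^*\preceq x'^*$. So star is well defined on $G_\Sigma$. \eop

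\begin{thm}\label{freeind}
$G_\Sigma$ is the free inductive $^*$-semiring on $\Sigma$.
\end{thm}
\pf In $G_\Sigma$ we have $e=\{\epsilon\}\e1$ and $L\e g=\chi_Leg$. Hence $\Sigma$ generates $G_\Sigma$. Given an assignment of the letters in an inductive $^*$-semiring $S$, we must therefore map $f+\sum L_i\e g_i$ to the value of $f+\sum\chi_{L_i}eg_i$.

We first show that this map is monotone. Let $m'=\sum L'_j\e g'_j$ and $g\in J_u(m')$, with witnesses $r_j$. Let $U$ be the similarity class of $u$, so that $U\supp(r_j)\subseteq L'_j$. By Lemma~\ref{indsupp}, in $S$ we have
\[
\chi_Ueg\le\sum_j\chi_Uer_jg_j'\le\sum_j\chi_Ur_jeg'_j\le\sum_j\chi_{L'_j}eg'_j.
\]
The right side is idempotent, and there are finitely many classes $U$. So $m\preceq m'$ implies the corresponding inequality in $S$. Taking $u=\epsilon$, we also see that the value of each $g\in J_\epsilon(m')$ lies below that of $m'$. This proves monotonicity, and hence that the map is well defined.

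Sums are preserved. So are products, because $x\chi_Le=\chi_{\sigma(x)L}e$ in $S$ by Lemma~\ref{indsupp}. For star, let $x=f+m$ and $L=\sigma(x)^*$. If $f$ is proper, (\ref{sum}) and Lemma~\ref{indsupp} give $x^*=f^*+x^*mf^*=f^*+Lmf^*$ in $S$. Otherwise $x=1+y$ for some $y$, and $x^*=(ey)^*e=\chi_Le$. \eop

\begin{cor}\label{Gbound}
If $f,g\in R$ and $e(f+g)=eg$ in $G_\Sigma$, then $f\le Cg$ coefficientwise for some $C\in\N$.
\end{cor}
\pf We have $f\in J_\epsilon(\{\epsilon\}\e g)=\{h:h\sq Cg\hbox{ for some }C\}$. \eop

\begin{remark}\rm
For a letter $a$, the set $J_a$ is $\{0\}$ for the tails of $ea$ and $ea^*$, but not for those of $ae$ and $e(ea)^*$. So both (I2) and (I3) fail in $G_\Sigma$. This corrects a proposition in Section~8 of the arXiv version of \cite{BE}, which lists (I3) among the laws of inductive $^*$-semirings. The characterization of $\N_\infty^\rat\ser\Sigma$ given there is unaffected. Indeed, Lemma~\ref{indsupp} yields the mirror image $(ae)^*e=a^*e$ of (I3), which is equivalent to (I3) under (I2).
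\end{remark}

\section{Undecidability}\label{s6}

An instance of the \emph{infinite Post correspondence problem} is a pair of nonerasing morphisms $\theta_1,\theta_2$ defined on $\Gamma^*$, for an alphabet $\Gamma$. It is \emph{solvable} if they agree on some infinite word. Solvability is undecidable \cite{Ru}, and the unsolvable instances form an r.e.-complete set \cite{Fi}. After recoding, we may assume that the images are words over the ternary digits $0$ and $2$. We write $0.w$ for the number with ternary expansion $w$.

\begin{lem}\label{gap}
From an instance one can compute $f,g\in R_\Gamma$, with positive coefficients, such that the following hold.
\begin{enumerate}
\item If the instance is solvable, then $f(u_n)/g(u_n)\to1$ for some words $u_n$.
\item If it is unsolvable, then $d=g-f$ is in $R_\Gamma$, and $f\sq Cd$ for some $C\geq1$.
\end{enumerate}
\end{lem}
\pf Let $D=3^m$, where $m$ bounds the lengths of the images of the letters. Put
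\[
Z(u)=D^{|u|},\quad U_i(u)=Z(u)\cdot0.(u\theta_i),\quad V_i=Z-U_i,\quad P_i(u)=Z(u)\,3^{-|u\theta_i|}.
\]
All of these take values in $\N$, and $V_i\geq P_i$. We have
\begin{align*}
U_i(uv)&=U_i(u)Z(v)+P_i(u)U_i(v),\\
V_i(uv)&=(V_i(u)-P_i(u))Z(v)+P_i(u)V_i(v).
\end{align*}
Taking $u$ to be a letter gives $\N$-automata for $U_i$ and $V_i$. In the rest of this proof, products of series are coefficientwise, and $\mathbf 1=\chi_{\Gamma^*}$. Define
\[ f=2U_1U_2+Z^2,\qquad g=U_1^2+U_2^2+Z^2+\mathbf1,\qquad\hbox{so that}\quad d=(U_1-U_2)^2+\mathbf1. \]
If $u_n$ is the prefix of length $n$ of a solution, then
\[ 0<d(u_n)/f(u_n)\le\bigl(0.(u_n\theta_1)-0.(u_n\theta_2)\bigr)^2+D^{-2n}\to0. \]
This proves the first claim.

Suppose there is no solution. By K\"onig's lemma, there is a $T$ such that for every $u$ of length $T$ neither image of $u$ is a prefix of the other. Fix such a $u$. By symmetry, assume that $u\theta_1$ begins with $w2$ and $u\theta_2$ with $w0$. Then
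\[ 0.(u\theta_2)+3^{-|u\theta_2|}\le0.w1<0.w2\le0.(u\theta_1), \]
so $k=U_1(u)-U_2(u)-P_2(u)$ is a positive integer. Moreover,
\[ u^{-1}(U_1-U_2)=kZ+P_1(u)U_1+P_2(u)V_2. \]
Squaring, we obtain $u^{-1}d\in R_\Gamma$ and $Z^2\sq u^{-1}d$. On the other hand, $Z^2=U_1U_2+V_1Z+U_1V_2$, so $f\sq3Z^2$. With $C=3D^{2T}$ this gives $u^{-1}f\sq CZ^2\sq C\,u^{-1}d$.

For words $v$ shorter than $T$ we have $f(v)\le C\le Cd(v)$. Thus both $d$ and $Cd-f$ have nonnegative coefficients, and all their quotients by words of length $T$ lie in $R_\Gamma$. Hence both lie in $R_\Gamma$. \eop

\begin{prop}\label{red}
From an instance one can compute $\Phi,\Psi\in R_{\{a,b\}}$ with the following properties. If the instance is unsolvable, then $\Phi\sq C\Psi$ for some $C\geq1$. If it is solvable, then $\Phi\le C\Psi$ holds for no $C$.
\end{prop}
\pf Let $\#$ be a new letter. Put $p=f\#$, $\Phi=p^*p^*$ and $\Psi=(g\#)^*$. The coefficients of $\Phi$ and $\Psi$ at $(u\#)^k$ are $(k+1)f(u)^k$ and $g(u)^k$. In the solvable case their ratio at $u=u_n$ tends to $k+1$, and $k$ is arbitrary.

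In the unsolvable case, let $q=d\#$. Then $q$ is rational over $\N$, and $p\sq Cq$. By (\ref{sum}), $p^*+p^*qp^*\sq(p+q)^*=\Psi$. Hence $\Phi=p^*+p^*pp^*\sq C\Psi$.

Encoding $\Gamma\cup\{\#\}$ by distinct words of equal length over $\{a,b\}$ preserves both properties. \eop

\begin{thm}\label{hard}
Let $\Sigma=\{a,b\}$. If a class of iteration semirings contains one of $Q_\Sigma$, $G_\Sigma$ and $G_\Sigma^{\rm op}$, then the set of its identities in two variables is r.e.-hard.
\end{thm}
\pf Choose terms denoting $\Phi$ and $\Psi$, and consider the identity
\begin{equation}\label{test}
e(\Phi+\Psi)=e\Psi.
\end{equation}
If the instance is unsolvable, then $\Phi+h=C\Psi$ for some $h\in R$. By Lemma~\ref{fin} and $e+e=e$, in every iteration semiring we have $e\Psi=e\Phi+eh$, and hence (\ref{test}). If the instance is solvable, then (\ref{test}) fails in $Q_\Sigma$ by Proposition~\ref{Q}, and in $G_\Sigma$ by Corollary~\ref{Gbound}. For $G_\Sigma^{\rm op}$, use the mirror image of (\ref{test}). \eop

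Both iteration semirings and inductive $^*$-semirings have recursive first-order axiomatizations. We conclude:

\begin{cor}\label{re}
For $|\Sigma|\geq2$, the word problems of $F_\Sigma$ and $G_\Sigma$ are r.e.-complete.
\end{cor}

\section{The three identities}\label{s7}

\begin{thm}\label{three}
The variety of iteration semirings defined by a subset of {\rm (I1)}, {\rm (I2)}, {\rm (I3)} has a decidable equational theory iff the subset contains {\rm (I2)} and {\rm (I3)}. Otherwise its identities in two variables form an r.e.-complete set.
\end{thm}
\pf If (I3) is omitted, the variety contains $Q_\Sigma$. If (I2) is omitted, it contains $G_\Sigma^{\rm op}$, which satisfies (I1) and (I3) by Lemma~\ref{indsupp}. In both cases Theorem~\ref{hard} applies.

Now assume (I2) and (I3), and put $E=e^2$. Setting $a=1$ in (I3) gives $e^*=E$, so $eE=E$. Also
\begin{equation}\label{up}
ex^*=e(ex)^*=e+ex\cdot e(ex)^*=e+Ex^+.
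\end{equation}
Since $ex^*=e(ex)^*$ and $Ex^*=E(Ex)^*$, the relations $ex=ey$ and $Ex=Ey$ are congruences. The first quotient satisfies $1+1=1$. So by Lemma~\ref{idem}, $er$ depends only on the support of $r\in R$. The second quotient satisfies $1^*=1$. So by Theorem~\ref{Krob}, $Es$ depends only on the language of the term $s$.

With $M=A+eN$ as in Lemma~\ref{nf}, we have
\[ M^*=A^*+eA^*NA^*+EA^*NA^*NM^*. \]
Hence every term is effectively equal to some $f+e\chi_L+E\chi_{L'}$, with $f\in R$ and $L,L'$ regular. Since $e+E=E$ and $1+e=e$, we may arrange that $L'\subseteq L$ and $\supp(f)\cap L=\emptyset$.

If (I1) is also assumed, then $E=e$ and the last summand may be dropped. The pair $(f,L)$ is then determined by the series that the term denotes in $\N_\infty\ser\Sigma$. This recovers the theorem of \cite{BE} and gives a decision procedure.

It remains to treat (I2) and (I3) alone. Call a word \emph{pumpable} in $L$ if it has the form $uvu'$ with $v\neq\epsilon$ and $uv^*u'\subseteq L$. The pumpable words form the union of the finitely many sets $UV^+U'$ contained in $L$ such that $U,U'$ are syntactic classes of $L$, $V$ is a syntactic class with $\epsilon$ removed, and $UU'\subseteq L$. For each such set, $e\chi_L$ absorbs $e\chi_U\chi_V^*\chi_{U'}$. By (\ref{up}), it therefore absorbs $E\chi_U\chi_V^+\chi_{U'}$. So we may also arrange, effectively, that $L'$ contains all words pumpable in $L$. We show that distinct triples $(f,L,L')$ of this kind are unequal in the variety, which completes the proof.

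Let $\K=\{0,1,2,\ldots,e,E\}$ be the quotient of the initial iteration semiring that identifies $e^2,e^3,\ldots,e^*$. For $x\in\K\ser\Sigma$, let $L(x)$ be the set of words with coefficient $e$ or $E$. Write $x\sim y$ if $L(x)=L(y)$ and the coefficients of $x$ and $y$ agree at all words not pumpable in $L(x)$.

This is a congruence. Related series have the same constant term and the same image in $\N_\infty\ser\Sigma$. The coefficient of a word $w$ in a sum, product or star $z$ is a finite sum of products. Their factors are coefficients of factors of $w$ in the arguments, and stars of constant terms. If a nonzero product uses the coefficient in an argument $x$ of a word pumpable in $L(x)$, then $w$ is pumpable in $L(z)$. So the other coefficients of $z$ are unaffected when the arguments are replaced by related ones.

The quotient satisfies (I2), since $\K$ is commutative. It also satisfies (I3). Indeed, $e(ex)^*$ and $ex^*$ have the same constant term, both have support $\supp(x)^*$ with all nonzero coefficients in $\{e,E\}$, and every nonempty word of $\supp(x)^*$ is pumpable in it. Finally, a triple as above gives the series with coefficient $E$ on $L'$, $e$ on $L\setminus L'$, and $f(w)$ elsewhere. Distinct triples thus give unrelated series. \eop

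\section{One variable}\label{s8}

Let $\Sigma=\{a\}$, so that series are sequences. By $f=O(g)$ we mean $f\le Cg$ for some $C$. The \emph{roots} of a $\Z$-rational sequence are the nonzero roots of its minimal recurrence. We use three classical results.

\begin{itemize}
\item (Berstel; see \cite{BR}.) Each root of maximal modulus $\lambda$ of a member of $R$ is $\lambda$ times a root of unity.
\item (Soittola \cite{So}; see \cite{BR}.) A $\Z$-rational sequence of natural numbers lies in $R$ if, for some $d$, each of its subsequences along the residue classes modulo $d$ is eventually zero or has a unique root of maximal modulus.
\item (Perron--Frobenius theory; see \cite{FS}.) Let $B$ be a matrix over $\N$ of dimension at most $b$, let $\alpha,\beta$ be vectors over $\N$, and let $d=b!$ and $r\geq b^2$. Then $n\mapsto\alpha B^{r+dn}\beta$ is identically zero, or is positive and of exact order $\lambda^nn^k$. Call a strongly connected component of $B^d$ \emph{useful} if it lies on a path from the support of $\alpha B^r$ to that of $\beta$. Then $\lambda$ is the largest spectral radius of a useful component, and $k+1$ is the largest number of components of radius $\lambda$ on one such path.
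\end{itemize}

Given $b$, we partition $\N$ into \emph{cells}: the singletons below $b^2$, and the progressions $r+d\N$ with $b^2\le r<b^2+d$.

Let a labelled language $L$ be accepted by a deterministic automaton with at most $b$ states. Let $B$ and $T$ be the adjacency matrices of its visible and its silent edges. Then
\[ L_z(n)=\alpha T_z(BT_z)^n\beta,\qquad T_z=T^0+\cdots+T^z. \]
For $z\geq b$ the zero pattern of $T_z$ is fixed, and each entry is constant or tends to infinity with $z$. So on each infinite cell one of three cases occurs for $z\geq b$: the sequence $L_z$ vanishes; or $(\lambda,k)$ is independent of $z$; or $\lambda$ tends to infinity with $z$. The last case occurs iff a useful component contains an unbounded entry. The case, and in the second case the pair $(\lambda,k)$, can be computed.

For $x\in F_\Sigma$, put $H(x)=\{h\in R:h\sq Cx\hbox{ for some }C\in\N\}$.

\begin{lem}\label{H}
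If $h,g\in R$ and $h=O(g)$, then $h\sq Cg$ for some $C$. For $x=[L]$, the set $H(x)$ consists of the $h\in R$ with $h=O(L_z)$ for some $z$. Membership in $H(x)$, and in the set of differences $H(x)-H(x)$, is decidable.
\end{lem}
\pf For $g\in R$ and a $\Z$-rational $s$, the following are equivalent.
\begin{enumerate}
\item[(i)] $s$ is a difference of two members of $R$ that are $O(g)$.
\item[(ii)] $s$ vanishes wherever $g$ does. Moreover, on each infinite cell where $g$ has order $\lambda^nn^k$, every root of the corresponding subsequence of $s$ either has modulus less than $\lambda$, or is $\lambda$ times a root of unity and has multiplicity at most $k+1$.
\item[(iii)] $|s|=O(g)$, and $Cg+s\in R$ for some $C$.
\end{enumerate}
By Berstel's theorem, (ii) holds for every member of $R$ that is $O(g)$, and it is preserved by differences. So (i) implies (ii). Assume (ii). Then $|s|=O(g)$, and for large $C$ the sequence $Cg+s$ is nonnegative and has the same order as $g$ on each cell. Passing to finer progressions turns all the relevant roots of unity into $1$. So Soittola's theorem gives (iii). Clearly (iii) implies (i).

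Taking $s=-h$ proves the first claim. The second follows from the first, from $L_z\sq x$, and from the fact that $h\sq Cx$ implies $h\in\langle Cx\rangle$. Thus $s\in H(x)-H(x)$ iff (ii) holds with $g=L_z$ for large $z$. The cells on which $\lambda$ tends to infinity impose no condition, and the others require only computations with algebraic numbers. Finally, $H(x)=R\cap(H(x)-H(x))$. \eop

The next lemma expresses the fact that a finite-state bijection treats the factors of a product almost independently.

\begin{lem}\label{box}
Let $\phi$ contract $K\subseteq Y^*$ onto $L_1c\cdots L_nc$, where $c$ is a new silent letter, and let $\mu$ be a morphism from $Y^*$ to a finite monoid. Then $K$ is a finite disjoint union of \emph{boxes}. A box is a nonempty unambiguous product $K_1\cdots K_n$ of regular languages such that $\mu$ is constant on each $K_i$, and $\phi$ contracts $K_i$ onto $P_ic$ for some $P_i\subseteq L_i$. The sets $P_1\times\cdots\times P_n$ partition $L_1\times\cdots\times L_n$.
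\end{lem}
\pf Enlarge $\mu$ so that it recognizes $K$. Cut each word of $K$ just after each of the first $n-1$ letters that are mapped to $c$. Classify the words by the $\mu$-values of their $n$ pieces. A piece may be replaced by any other with the same $\mu$-value without leaving $K$, so each class is a product. Its $i$th factor consists of the words of the given $\mu$-value that are mapped into $L_ic$ and, if $i<n$, end in a letter mapped to $c$. This set is regular. The remaining assertions hold because $\phi$ is bijective on $K$. \eop

Let $I$ be the ideal of $F_\Sigma$ generated by $e$. Its elements are finite sums of products $xey$, and so are idempotent.

\begin{lem}\label{abs}
For $f,f'\in R$ and $m\in I$, we have $f+m=f'+m$ iff $f-f'\in H(m)-H(m)$.
\end{lem}
\pf If $f+m=f'+m$, refinement gives $f=u+h$ and $f'=u+h'$ with $h,h'\sq m$. These summands lie in $R$, so $h,h'\in H(m)$.

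For the converse it suffices to show that $h\sq m$ implies $h+m=m$. By refinement we may assume that $m=xey$. Let $x=[L_1]$ and $y=[L_3]$. There is a $K$ that contracts onto $L_1c\,\tau^*cL_3c$ and has a regular subset of class $h$. Apply Lemma~\ref{box} with a $\mu$ recognizing this subset. It shows that $h$ is a finite sum of products $x'e'y'$, where $x'\sq x$, $y'\sq y$, and $e'$ is the class of a regular subset of $\tau^*$. So $e'$ is an integer or $e$. Thus $x'e'y'$ is absorbed by $x'ey'$, which is a summand of $m$. \eop

By Lemma~\ref{nf}, the value of a term can be written as $x=\alpha M^*\beta=f+m$, where $M=A+eN$ and
\[ f=\alpha A^*\beta\in R,\qquad m=\alpha(A^*eN)^+A^*\beta=\alpha A^*eNM^*\beta\in I. \]
We use primes for the data of a second term.

\begin{prop}\label{incl}
It is decidable whether $m\sq x'$. If $m\sq x'$, then $m\sq m'$.
\end{prop}
\pf Form a graph on the states of $M'$, with the visible edges given by $A'$. For each nonzero entry $N'_{qp}$, add a \emph{loop vertex} $s_{qp}$ with three silent edges: one from $q$, one to itself, and one to $p$. Let $\Pi_{vv'}$ be the labelled language of paths from $v$ to $v'$. By Lemma~\ref{unamb} and the block formula for star, $[\Pi_{pq}]=(M'^*)_{pq}$ for all states $p,q$. Choose $b$ at least as large as the number of vertices and the dimension of $A$.

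An \emph{atom} is a nonzero restriction of an entry of $A^*$ to a cell. Every atom is proper or equal to $1$. Let $\Gamma$ be the finite set of atoms. We define two regular languages over $\Gamma$, both consisting of words $\gamma_0\cdots\gamma_k$ with $k\geq1$.
\begin{itemize}
\item The word is in $W$ if there are states $p_l,q_l$ of $M$ such that $\alpha_{p_0}$, $\beta_{q_k}$ and all $N_{q_{l-1}p_l}$ are nonzero, and each $\gamma_l$ is a restriction of $(A^*)_{p_lq_l}$ to a cell.
\item It is in $W'$ if there are states $p_l,q_l$ of $M'$ such that $\alpha'_{p_0}$, $\beta'_{q_k}$ and all $N'_{q_{l-1}p_l}$ are nonzero, and each $\gamma_l$ lies in $H((M'^*)_{p_lq_l})$.
\end{itemize}
By Lemma~\ref{H}, we can decide whether $W\subseteq W'$. It therefore suffices to prove the following two claims.

\medskip\noindent{\em Claim 1. If $W\subseteq W'$, then $m\sq m'$.}

Let $B_{pq}$ be the sum of the atoms in $H((M'^*)_{pq})$, and put $m''=\alpha'(BeN')^+B\beta'$. We can write $m=\sum_{\gamma\in\Gamma}r_\gamma\gamma$, where $r_\gamma\in R_\Gamma$ is a proper series with support $W\gamma^{-1}$, evaluated under $\delta\mapsto\delta e$. The element $m''$ has the same form, with $W'$ in place of $W$. Each $\delta e$ is idempotent, so Lemma~\ref{idem} gives $m\sq m''$.

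For some $C$ we have $B\sq CM'^*$, and $Ce=e$. Hence $m''\sq\alpha'P\beta'$, where $P=(M'^*eN')^+M'^*$. By (\ref{sum}) and $e+e=e$,
\[ M'^*+P=(M'^*eN')^*M'^*=(M'+eN')^*=M'^*. \]
Thus $P\sq M'^*$ and $P=M'^*eN'M'^*$. Expanding the first factor of $P$, we get
\[ P=A'^*eN'M'^*+A'^*eN'P\sq2A'^*eN'M'^*=A'^*eN'M'^*. \]
So $m''\sq m'$.

\medskip\noindent{\em Claim 2. If $m\sq x'$, then $W\subseteq W'$.}

Let $\gamma_0\cdots\gamma_k\in W$. Then $y=\gamma_0e\gamma_1\cdots e\gamma_k\sq m\sq x'$. Omitting the atoms equal to $1$, write $y=y_1\cdots y_n$, where proper atoms alternate with positive powers of $e$. Represent each $y_i$ by a labelled language $L_i$, using $\tau_1^*\cdots\tau_j^*$ with distinct silent letters for $e^j$.

We define when a subset of $L_i$ is \emph{large}. If $y_i$ is an atom on a singleton cell, this means nonempty. If $y_i$ is an atom on an infinite cell, it means that the counting series is not $o(y_i)$ along that cell. If $y_i=e^j$, it means that the number of words of length at most $t$ is not $o(t^j)$. Every finite partition of $L_i$ has a large block.

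Since $y\sq\sum_{p,q}\alpha'_p\beta'_q[\Pi_{pq}]$, there are a language $K$ contracting onto $L_1c\cdots L_nc$, a finite regular partition of $K$, and a projection $\psi$ that maps each block injectively into some $\Pi_{pq}$ with $\alpha'_p\beta'_q\neq0$. Apply Lemma~\ref{box} with a $\mu$ that recognizes the blocks and records the partial action of $u\psi$ on the vertices.

For each $i$, the sets $P_i$ of all the boxes generate a finite partition of $L_i$. Choose a large block of it, and a word in that block. The box containing the chosen tuple of words has all its $P_i$ large. For this box there are vertices $v_0,\ldots,v_n$, with $v_0,v_n$ states and $\alpha'_{v_0}\beta'_{v_n}\neq0$, such that $\psi$ maps $K_i$ injectively into $\Pi_{v_{i-1}v_i}$.

Suppose $y_i=e^j$. By Lemma~\ref{dist}, the number of silent paths of length at most $t$ from $v_{i-1}$ to $v_i$ is not $o(t^j)$. A \emph{stay} of a path is a maximal segment, possibly of length zero, spent at a loop vertex. Every silent edge meets a loop vertex, so only $O(t^{j-1})$ of these paths have fewer than $j$ stays. Fix a path with at least $j$ stays, and mark $j$ of them.

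Doing this for all the powers of $e$ marks $k$ stays, say at $s_{q_0p_1},\ldots,s_{q_{k-1}p_k}$ in order. Put $p_0=v_0$ and $q_k=v_n$. It remains to show that $\gamma_l\in H([\Pi_{p_lq_l}])$ for each $l$.

If $\gamma_l=1$, one of the fixed silent paths contains a path from $p_l$ to $q_l$, and we are done. Otherwise $\gamma_l=y_i$ for some $i$. The counting series $\rho$ of $P_i$ is proper, and satisfies $\rho\le(\Pi_{v_{i-1}v_i})_z$ for some $z$. The vertex $v_{i-1}$ is either reachable from $p_l$ by a silent path, or is a loop vertex whose only exit leads to $p_l$. The symmetric statement holds for $v_i$ and $q_l$. Adding the fixed silent paths, or removing the at most $z$ initial and final loops together with the exit and entry edges, we obtain $\rho=O(g)$, where $g=(\Pi_{p_lq_l})_{z'}$ for some $z'$.

Since $\rho\neq0$, the sequence $g$ is positive on the cell of $\gamma_l$. If that cell is infinite, both $g$ and $\gamma_l$ have orders of the form $\lambda^nn^k$ on it. So either $\gamma_l=O(g)$ or $g=o(\gamma_l)$ along the cell, and the latter is excluded because $P_i$ is large. In all cases $\gamma_l=O(g)$, and Lemma~\ref{H} proves the claim. \eop

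\begin{thm}\label{one}
For $|\Sigma|\le1$, the word problems of $F_\Sigma$ and $G_\Sigma$ are decidable.
\end{thm}
\pf If $x=x'$ in $F_\Sigma$, then $m\sq x'$ and $m'\sq x$. These two conditions are decidable by Proposition~\ref{incl}. They imply $m\sq m'\sq m$, and hence $m=m'$ by idempotence. When they hold, Lemmas~\ref{abs} and~\ref{H} decide whether $f+m=f'+m$.

For $G_\Sigma$, the operations of Section~\ref{s5} compute a representative $f+m$ of any term. Let $m=\sum L_i\e g_i$. For a word $u$, let $L_i^u$ be the labelled language obtained from $u^{-1}L_i$ by substituting $\tau^*a$ for $a$. Then
\[ (L_i^u)_z(n)=(z+1)^n\chi_{u^{-1}L_i}(n). \]
Every member of $R$ with support in $u^{-1}L_i$ is $O((L_i^u)_z)$ for some $z$. So Lemma~\ref{H} gives $J_u(m)=H(\sum_i[L_i^u]g_i)$. Only finitely many of these sets occur, each for a computable regular set of words $u$. By Lemmas~\ref{crit} and~\ref{H}, the relation $\preceq$ on tails is decidable.

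Finally, suppose that $m$ and $m'$ are equivalent, and put $J=J_\epsilon(m)$. Then $f+m$ and $f'+m'$ are equivalent iff $f-f'\in J-J$. Sufficiency is immediate. Conversely, if $f+d=f'+h$ and $f'+d'=f+h'$ with $d,d'\in R$ and $h,h'\in J$, then $d+d'=h+h'$. So $d\in J$ and $f-f'=h-d$. This last condition is decidable by Lemma~\ref{H}. \eop

Together with Corollary~\ref{re}, this shows that two is exactly the number of generators at which both word problems become undecidable.

\end{document}
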